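\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform quantitative inequalities for Robin eigenvalues]
{Quantitative inequalities for nonlinear Robin eigenvalues, uniformly in the boundary parameter}
\author{Claude}
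\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Sobolev--Poincar\'e inequality with trace term associated with the Robin $p$-Laplacian and the $L^q$ norm. We prove that the ball minimizes it at fixed volume for every $1\le q\le \frac{np}{n-1}$, which is the largest possible range, and that the relative deficit controls the square of the Fraenkel asymmetry. For $q<\frac{np}{n-1}$ the stability constant is computable and depends on $n,p,q$ only: it is independent of the Robin parameter and of the volume. At the endpoint we find the optimal dependence on these two quantities. The proof compares an arbitrary function, level by level, with a solution of a radial Riccati equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The energy of a Robin problem on a set $\Om\subset\RR^n$ has a bulk part and a surface part,
\[
\int_\Om|\nabla u|^p\,dx+\beta\int_{\partial\Om}|u|^p\,d\Hn .
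\]
For small $\beta>0$ the relevant functions are nearly constant, and the energy behaves like a perimeter. For large $\beta$ they nearly vanish on $\partial\Om$, and one approaches the Dirichlet problem. In both limits the ball is the optimal shape, and its optimality is stable with a quadratic rate. We prove here one stability inequality which holds for all $\beta$ with the same constant, and we determine the exponents for which it is true.

\medskip
\noindent{\bf The context: stability for the perimeter and for Dirichlet eigenvalues.}
Let $n\ge2$, let $E\subset\RR^n$ have finite positive measure and let $B$ be a ball with $|B|=|E|$. The Fraenkel asymmetry of $E$ is $\As(E)=\inf_{z}|E\triangle(z+B)|/|E|$. Fusco, Maggi and Pratelli \cite{FMP} proved that
\begin{equation}\label{qiso}
\Per(E)\ge \Per(B)\big(1+\gamma_n\As(E)^2\big),
\end{equation}
and an explicit $\gamma_n>0$ was given by Figalli, Maggi and Pratelli \cite{FiMP}. This is the only stability result that we shall use.

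The corresponding inequality for Dirichlet eigenvalues is due to Brasco, De Philippis and Velichkov \cite{BDV}, and to Fusco and Zhang \cite{FZ} for the $p$-Laplacian; see the survey \cite{BDP}. These proofs rely on a selection principle and do not give the constant. Recently, Guerra, Machado and Ramos \cite{GMR} obtained a computable constant for the Laplacian by following the asymmetry along the level sets of the torsion function. Related ideas are applied to the fractional Laplacian in \cite{GNR}.

\medskip
\noindent{\bf Spectral inequalities with Robin boundary conditions.}
For $1<p<\infty$, $q\ge1$, $\beta>0$ and a bounded open Lipschitz set $\Om$, let
\begin{equation}\label{lambda}
\lambda(\Om)=\inf_{u\in W^{1,p}(\Om),\,u\neq0}
\frac{\displaystyle\int_\Om|\nabla u|^p\,dx+\beta\int_{\partial\Om}|u|^p\,d\Hn}{\|u\|_{L^q(\Om)}^p}.
\end{equation}
We are interested in the inequality
\begin{equation}\label{goal}
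\lambda(\Om)\ge\lambda(B)\big(1+c\,\As(\Om)^2\big),\qquad |B|=|\Om|.
\end{equation}

\smallskip
\noindent{\it Minimality of the ball: the case $c=0$.}
For $p=q=2$ this is the theorem of Bossel \cite{Bo} and Daners \cite{Da}, extended to all $p=q$ in \cite{BD,DF}. The proofs rest on a representation of the eigenvalue through the level sets of the eigenfunction, known as the $H$-function. For $p=2$, Bucur and Giacomini \cite{BG} treated $1\le q\le2$ by free discontinuity methods. For $2<q<\frac{2n}{n-1}$ they obtained a weaker statement, in which the volume is penalized instead of being prescribed. To our knowledge, the minimality of the ball at every prescribed volume was not known for $q>p$.

\smallskip
\noindent{\it Stability: the case $c>0$.}
Inequality \eqref{goal} was proved for $p=q=2$ by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT}, and for $p=2$, $1\le q<2$ by Bucur, Giacomini and Nahon \cite{BGN}. Both papers first bound the deficit from below by $(\inf_\Om u)^2(\Per(\Om)-\Per(B))$, where $u$ is an extremal function. They then solve a free discontinuity problem in order to control $\inf_\Om u$. The resulting constant depends on $\beta$ and on $|\Om|$.

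Amato, Barbato, Cito, Masiello and Paoli \cite{ABCMP} gave another proof for $p=2$, with explicit constants, when $q=1$ and when $n=q=2$. As they point out, these constants tend to $0$ as $\beta\to\infty$. Their estimate that is independent of $\beta$ concerns the planar torsion function and has exponent $3$. In a different direction, which we do not pursue, Nitsch, Trombetti and Villone \cite{NTV} deduced from \cite{BFNT} a sharp bound on the distance between eigenfunctions for $p=q=2$, again with a constant depending on $\beta$.

\medskip
\noindent{\bf A level set functional for arbitrary test functions.}
Our starting point is the method of Bossel and Daners, written as an identity for an arbitrary function rather than for an eigenfunction. The identity contains a free function of the level, which we determine from a radial Riccati equation. When $q>p$, this equation is made to depend on the test function itself. We obtain the minimality of the ball together with three nonnegative remainders, and these are enough to prove \eqref{goal} uniformly in $\beta$.

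\section{The level set functional, main results and strategy of the proofs}

From now on $n\ge2$, $1<p<\infty$, $\beta>0$ and, unless otherwise stated,
\[
1\le q\le\bar q:=\frac{np}{n-1},\qquad b:=\beta^{\frac1{p-1}}.
\]
We write $B_r(z)$ for the open ball of centre $z$ and radius $r$, $B_r=B_r(0)$ and $\omega_n=|B_1|$. The letters $c,C$ denote positive constants which may change from line to line and which \emph{depend only on $n,p,q$}. Given $\Om$, let $B$ be a ball with $|B|=|\Om|$, let $r_\Om$ be its radius, and set
\[
\theta:=\begin{cases}1&\text{if }q<\bar q,\\ \min\{1,b\,r_\Om\}&\text{if }q=\bar q.\end{cases}
\]

Our first result is the minimality of the ball, with a remainder involving the perimeter.

\begin{theorem}\label{thm1}
For every bounded open Lipschitz set $\Om$ and every nonnegative $u\in W^{1,p}(\Om)$,
\[
\int_\Om|\nabla u|^p\,dx+\beta\int_{\partial\Om}u^p\,d\Hn\ge\lambda(B)\|u\|_{L^q(\Om)}^p
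+\beta\Big(\essinf_\Om u\Big)^p\big(\Per(\Om)-\Per(B)\big).
\]
In particular $\lambda(\Om)\ge\lambda(B)$.
\end{theorem}

For $p=2$ and $q<2$, dividing by $2$ and subtracting $\frac1q\int_\Om u^q\,dx$ gives \cite[Theorem 1]{BGN}. For $p=q=2$ we get the intermediate inequality of \cite{BFNT}, with $\beta$ in place of $\beta/2$. The second result is the main one.

\begin{theorem}\label{thm2}
There is a computable constant $c=c(n,p,q)>0$ such that, for every $\beta>0$ and every bounded open Lipschitz set $\Om$,
\[
\lambda(\Om)\ge\lambda(B)\big(1+c\,\theta\,\As(\Om)^2\big).
\]
\end{theorem}

Both statements will be proved for functions of bounded variation vanishing outside an arbitrary set of finite measure (Theorem \ref{thmSBV}). Letting $\beta\to\infty$ then gives the Dirichlet inequalities of \cite{BDV,FZ,GMR} for $q\le\bar q$; see Remark \ref{limits}. The exponent $2$, the dependence on $\beta$ and the range of $q$ in Theorem \ref{thm2} are all optimal.

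\begin{proposition}\label{sharp}
Among Lipschitz sets of volume $\omega_n$, the following holds.
\begin{itemize}
\item[(a)] There are ellipsoids $\Om_\eta$ with $0<\As(\Om_\eta)\to0$ as $\eta\to0^+$ such that, for every $\beta>0$, $\lambda(\Om_\eta)\le\lambda(B)(1+C\As(\Om_\eta)^2)$.
\item[(b)] If $q=\bar q$ and $\Om$ is a union of two balls with disjoint closures, then $\lambda(\Om)\le\lambda(B)(1+Cb)$ for small $b$.
\item[(c)] If $q>\bar q$, the infimum of $\lambda(\Om)$ is $0$.
\end{itemize}
\end{proposition}

The dilation which maps $\Om$ to $\Om/r_\Om$ changes $b$ into $b\,r_\Om$ and preserves the inequalities to be proved. \emph{We therefore assume throughout that $|\Om|=\omega_n$ and $B=B_1$.}

For $u\ge0$ vanishing outside $\Om$ and $t\ge0$, define
\[
E_t=\{u>t\},\qquad \omega_n\varrho(t)^n=|E_t|,\qquad I(t)=n\omega_n\varrho(t)^{n-1}.
\]
For a Borel function $g$ with $0\le g(t)\le bt$, the level set functional is
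\[
\cJ(u;g)=p\int_0^\infty g(t)^{p-1}I(t)\,dt-(p-1)\int_{\RR^n}g(u)^p\,dx .
\]
It depends only on the distribution function of $u$, and it bounds the Robin energy of $u$ from below (Lemma \ref{decomp}). One may think of $g(t)$ as the value that $|\nabla u|$ should have on $\{u=t\}$. The proofs consist of three steps.

\medskip
\noindent{\bf Step 1. Choice of $g$.}
We take $g(t)=t\,\psi(\varrho(t))$, where $\psi=-v'/v$ and $v$ is a radial solution of $-\Delta_pv=Vv^{p-1}$. The difficulty is to choose $V$ so that $\psi\le b$. For $q\le p$ the extremal function of the ball does this. For $q>p$ we let $V$ be a multiple of a power of the rearrangement of $u$, and we increase the multiple until $\psi$ touches $b$. At the touching radius $v$ is a Robin eigenfunction of a ball no larger than $B$, and the condition $q\le\bar q$ makes that ball no better than $B$. This gives Theorem \ref{thm1}.

\medskip
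\noindent{\bf Step 2. Nondegeneracy.}
Applying Step 1 to truncations, we show that an almost minimizer can be small only on a set of small measure. For bounded $b$, Theorem \ref{thm2} then follows by applying \eqref{qiso} to the level sets which almost fill $\Om$. This device goes back to Hansen and Nadirashvili \cite{HN} (see also \cite[Lemma 2.8]{BDP}), and it is used for Robin problems in \cite{ABCMP}.

\medskip
\noindent{\bf Step 3. From one level set to the whole domain.}
For large $b$ the previous argument loses a factor $b$. Instead, we find one level set close to a ball, and we carry this information to $\Om$ by means of the remainder which measures $|\nabla u|-g(u)$. The idea of using this remainder to pass from one level to another is due to \cite{GMR}, where it is combined with moving centres and a strong form of \eqref{qiso}. We keep the centre fixed and apply the ordinary isoperimetric inequality to intersections of level sets with concentric balls. This allows $u$ to jump, which is essential here because the level sets may meet $\partial\Om$.

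\medskip
Section \ref{sec3} contains the tools. Steps 1 and 2 are carried out in Section \ref{sec4}, and the proofs are completed in Section \ref{sec5}.

\section{Analysis of the level set functional}\label{sec3}

\subsection{Preparatory results}
We use the theory of $SBV$ functions as presented in \cite{AFP}. For a measurable set $\Om$ with $|\Om|=\omega_n$, let
\[
\cU(\Om)=\{u\ge0:\ u^p\in SBV(\RR^n),\ u=0\text{ a.e. outside }\Om\}.
\]
For $p=2$ this is the setting of \cite{BG,BGN}. We put $\nabla u=\nabla(u^p)/(pu^{p-1})$ on $\{u>0\}$ and $\nabla u=0$ elsewhere. We denote by $J_u$ the jump set and by $\underline u<\overline u$ the two traces on it, and we define
\[
Q(u)=\int_{\RR^n}|\nabla u|^p\,dx+\beta\int_{J_u}(\overline u^p-\underline u^p)\,d\Hn .
\]
If $\Om$ is bounded and Lipschitz and $0\le u\in W^{1,p}(\Om)$ is extended by zero, then $u\in\cU(\Om)$ and $Q(u)$ is the numerator in \eqref{lambda}. We write $\|u\|_q=\|u\|_{L^q(\RR^n)}$.

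Call $u\in\cU(\Om)$ \emph{regular} if $u\ne0$, $Q(u)<\infty$, $u$ is bounded and $|\{u=t\}|=0$ for every $t>0$.

\begin{lemma}\label{approx}
If $0\neq u\in\cU(\Om)$ and $Q(u)<\infty$, there are regular $u_j\in\cU(\Om)$ such that $\limsup_j Q(u_j)\le Q(u)$, $\|u_j\|_q\to\|u\|_q$ and $\essinf_\Om u_j\to\essinf_\Om u$.
\end{lemma}

\begin{proof}
Truncation from above does not increase $Q$, so we may assume that $u$ is bounded. Let $u_\eta=e^{\eta\arctan x_1}u$. The three quantities converge as $\eta\to0$. The sets $\{u>0,\ \nabla u_\eta=0\}$ are pairwise disjoint, so they are negligible for all but countably many $\eta$. For such $\eta$ the function $u_\eta$ is regular, because its approximate gradient vanishes a.e.\ on each set $\{u_\eta=t\}$.
\end{proof}

Let $u$ be regular. Then $\varrho$ is continuous and nonincreasing on $[0,\infty)$, it vanishes for large $t$, and $0<\varrho(0)\le1$. The rearrangement $u^*(x)=\inf\{t\ge0:\varrho(t)\le|x|\}$ satisfies $\{u^*>t\}=B_{\varrho(t)}$, and $\varrho(u^*(x))=|x|$ wherever $u^*(x)>0$. Hence, for every Borel function $F\ge0$ and every $T\ge0$,
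\begin{equation}\label{equi}
\int_{E_T}F(u,\varrho(u))\,dx=\int_{B_{\varrho(T)}}F(u^*,|x|)\,dx .
\end{equation}
Set
\[
P(t)=\Per(E_t),\qquad P_J(t)=\Hn(\{x\in J_u:\underline u(x)\le t<\overline u(x)\}).
\]
If $G$ is Lipschitz, monotone and constant near $0$, the chain rule and Fubini's theorem show that $G(u)\in SBV_{loc}(\RR^n)$, with
\begin{equation}\label{chain}
\nabla G(u)=G'(u)\nabla u,\qquad |D^sG(u)|(\RR^n)=\int_0^\infty|G'|P_J\,dt .
\end{equation}
Taking for $G$ the truncation between two positive levels and using the coarea formula in $BV$, we obtain, for every Borel function $\zeta\ge0$,
\begin{equation}\label{coarea}
\int_{\{u>0\}}\zeta(u)|\nabla u|\,dx=\int_0^\infty\zeta\,(P-P_J)\,dt .
\end{equation}
Finally, for $a,\gamma\ge0$ let $Y(a,\gamma)=a^p-p\gamma^{p-1}a+(p-1)\gamma^p$. This is nonnegative by Young's inequality.

\begin{lemma}\label{decomp}
If $u$ is regular and $0\le g(t)\le bt$, then $Q(u)=\cJ(u;g)+\cR(u;g)$, where
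\[
\cR(u;g)=\int_{\RR^n}Y(|\nabla u|,g(u))\,dx+p\int_0^\infty g^{p-1}(P-I)\,dt
+p\int_0^\infty(\beta t^{p-1}-g^{p-1})P_J\,dt .
\]
The three integrands are nonnegative.
\end{lemma}

\begin{proof}
By \eqref{coarea},
\[
\int|\nabla u|^p\,dx=\int Y(|\nabla u|,g(u))\,dx+p\int_0^\infty g^{p-1}(P-P_J)\,dt-(p-1)\int g(u)^p\,dx .
\]
By Fubini's theorem the jump term of $Q(u)$ equals $p\beta\int_0^\infty t^{p-1}P_J\,dt$. All these integrals are finite because $u^p\in BV(\RR^n)$, and adding them gives the identity. The isoperimetric inequality gives $P\ge I$.
\end{proof}

\subsection{Radial profiles}
We identify radial functions with functions of the radius.

\begin{definition}
A \emph{profile} on $[0,R]$ is a pair $(v,V)$ such that $v\in C^1([0,R])$ is positive and nonincreasing, $V\ge0$ is bounded, $Vv^{p-1}$ is nonincreasing and not a.e.\ zero, and
\begin{equation}\label{flux}
r^{n-1}|v'(r)|^{p-1}=\int_0^rs^{n-1}Vv^{p-1}\,ds,\qquad 0\le r\le R .
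\end{equation}
Its \emph{slope} is $\psi=-v'/v$.
\end{definition}

We have $\psi(0)=0$ and $\psi>0$ on $(0,R]$. Differentiating the product $r^{n-1}|v'|^{p-1}\cdot v^{1-p}$ shows that \eqref{flux} is equivalent to the Riccati equation
\begin{equation}\label{riccati}
r^{n-1}\psi(r)^{p-1}=\int_0^rs^{n-1}\big(V+(p-1)\psi^p\big)\,ds .
\end{equation}

\begin{lemma}\label{slope}
Let $k=\frac{n-1}{p-1}$. For every profile and $0<r\le s\le R$,
\begin{gather}
\Big(\frac rs\Big)^k\le\frac{|v'(s)|}{|v'(r)|}\le\Big(\frac sr\Big)^k,\label{ratio}\\
\Big(\frac rs\Big)^k\Big(\frac1{\psi(s)}+s-r\Big)\le\frac1{\psi(r)}\le\Big(\frac sr\Big)^k\Big(\frac1{\psi(s)}+s-r\Big).\label{twosided}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{flux}, $r^{n-1}|v'|^{p-1}$ is nondecreasing, while
$|v'(r)|^{p-1}/r=\int_0^1\sigma^{n-1}(Vv^{p-1})(r\sigma)\,d\sigma$
is nonincreasing. Since $k\ge\frac1{p-1}$, this gives \eqref{ratio}. For \eqref{twosided}, divide the identity $v(r)=|v'(s)|/\psi(s)+\int_r^s|v'|$ by $|v'(r)|$ and use \eqref{ratio}.
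\end{proof}

Let $\Lambda(R)$ be the infimum in \eqref{lambda} among \emph{radial} functions on $B_R$, and let $\Lambda=\Lambda(1)$. Since $\bar q$ is subcritical for the Sobolev embedding, $\Lambda(R)$ is attained by some $v\ge0$ with $\|v\|_{L^q(B_R)}=1$. It is a bounded weak solution of $-\Delta_pv=\Lambda(R)v^{q-1}$ with the Robin condition. Integrating the equation gives \eqref{flux} with right-hand side $\Lambda(R)\int_0^rs^{n-1}v^{q-1}ds$, and $bv(R)=-v'(R)>0$. Thus
\begin{equation}\label{ballprofile}
(v,\Lambda(R)v^{q-p})\ \text{ is a profile on $[0,R]$ with }\psi(R)=b .
\end{equation}

\begin{lemma}\label{Lambda}
We have $c\min\{1,\beta\}\le\Lambda\le C\min\{1,\beta\}$. The function $r\mapsto\Lambda(r)$ is nonincreasing, and there is $\kappa=\kappa(n,p,q)\in(0,1]$ such that
\begin{equation}\label{mono}
\Lambda(r)\ge\big(1+\kappa\theta(1-r)\big)\Lambda,\qquad0<r\le1 .
\end{equation}
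\end{lemma}

\begin{proof}
The test functions $1$ and $1-|x|$ give the upper bound. Let $0\le w\in W^{1,p}(B_1)$ be extended by zero. Using $Y(|\nabla w|,bw)\ge0$, then the Sobolev inequality in $BV$ and H\"older's inequality, we get
\begin{equation}\label{smallb}
Q(w)\ge\beta|D(w^p)|(\RR^n)-(p-1)\beta b\int w^p\,dx\ge\beta\omega_n^{1/n}\big(n-(p-1)b\big)\|w\|_{\bar q}^p .
\end{equation}
As $q\le\bar q$, this proves the lower bound for $b\le\frac n{2(p-1)}$. For larger $b$ it follows because $\Lambda$ is nondecreasing in $\beta$.

Let $v$ be a normalized minimizer for $\Lambda(r)$. Write $\Lambda(r)=D+\Gamma$, where $D$ is the bulk term and $\Gamma$ the surface term. For $R\ge r$ and $\sigma=r/R$, the test function $v(\sigma\,\cdot)$ gives
\[
\Lambda(R)\le\sigma^\alpha(\sigma^{p-1}D+\Gamma),\qquad\alpha:=\frac{np}q-n+1\ge0 .
\]
This proves monotonicity. If $q<\bar q$, then $\alpha>0$ and \eqref{mono} follows from $r^{-\alpha}\ge1+\alpha(1-r)$.

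Let $q=\bar q$. By monotonicity it is enough to consider $\frac12\le r\le1$. By \eqref{ballprofile} and \eqref{ratio}, $|v'|\ge2^{-k}b\,v(r)$ on $[r/2,r]$. Hence $D\ge cb^pv(r)^p\ge cb\,\Gamma$, and so $D\ge c\theta\Lambda(r)$. Therefore
\[
\Lambda\le\Lambda(r)-(1-r^{p-1})D\le\big(1-c\theta(1-r)\big)\Lambda(r).\qedhere
\]
\end{proof}

\subsection{A profile adapted to a given function}

\begin{lemma}\label{choice}
Let $0<R\le1$ and let $f\ge0$ be bounded, radial, nonincreasing and not a.e.\ zero on $B_R$. There are a profile $(v,V)$ on $[0,R]$ and a radius $r_*\in(0,R]$ such that
\[
\psi\le b\ \text{ on }[0,R],\qquad\psi(r_*)=b,\qquad\int_{B_R}Vf^p\,dx\ge\Lambda(r_*)\|f\|_{L^q(B_R)}^p .
\]
\end{lemma}

\begin{proof}
\noindent{\bf First case: $q\le p$.}
Take the profile \eqref{ballprofile} and $r_*=R$. Since $\|v\|_{L^q(B_R)}=1$, H\"older's inequality gives $\int f^q\le(\int v^{q-p}f^p)^{q/p}$, which is the required integral estimate.

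Let $r\in(0,R]$ be a maximum point of $\psi$. Since $V$ is nondecreasing, the continuous function $W=V+(p-1)\psi^p$ satisfies $W\le W(r)$ on $[0,r]$. By \eqref{riccati}, $\psi(r)^{p-1}\le rW(r)/n$ and
\[
(\psi^{p-1})'(r)=W(r)-\frac{n-1}r\psi(r)^{p-1}\ge\frac{W(r)}n>0 .
\]
Hence $r=R$, and $\psi\le\psi(R)=b$.

\smallskip
\noindent{\bf Second case: $q>p$.}
We may assume $\|f\|_{L^q(B_R)}=1$. For $\nu\ge0$ consider the Volterra equation
\[
\phi_\nu(r)=\int_0^r\Big(\frac sr\Big)^{n-1}\Big(\nu f(s)^{q-p}+(p-1)\min\{\phi_\nu(s),\beta\}^{\frac p{p-1}}\Big)\,ds .
\]
The kernel is bounded and the nonlinearity is Lipschitz on $[0,\infty)$. By Picard iteration and Gronwall's lemma there is a unique continuous solution $\phi_\nu\ge0$ on $[0,R]$, which depends continuously on $\nu$ in the uniform norm. We have $\phi_0=0$, and $\max\phi_\nu\to\infty$ as $\nu\to\infty$. So we can fix $\nu>0$ with $\max\phi_\nu=\beta$. The maximum is attained at some $r_*>0$. Set
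\[
\psi=\phi_\nu^{\frac1{p-1}},\qquad v(r)=\exp\Big(-\int_0^r\psi\Big),\qquad V=\nu f^{q-p}.
\]
Then \eqref{riccati} holds and $Vv^{p-1}$ is nonincreasing, so $(v,V)$ is a profile. It satisfies $\psi\le b=\psi(r_*)$.

By \eqref{flux}, $(r^{n-1}|v'|^{p-1}v)'=r^{n-1}(Vv^p-|v'|^p)$. Integrating over $(0,r_*)$ and using H\"older's inequality, we find
\begin{align*}
\Lambda(r_*)\|v\|_{L^q(B_{r_*})}^p&\le\int_{B_{r_*}}|\nabla v|^p\,dx+\beta\int_{\partial B_{r_*}}v^p\,d\Hn\\
&=\nu\int_{B_{r_*}}f^{q-p}v^p\,dx\le\nu\|v\|_{L^q(B_{r_*})}^p .
\end{align*}
Thus $\int_{B_R}Vf^p\,dx=\nu\ge\Lambda(r_*)$.
\end{proof}

\subsection{Growth of sublevel sets}
The next lemma says that if $h$ is almost $1$-Lipschitz and one of its sublevel sets almost contains a ball, then the larger sublevel sets almost contain larger concentric balls.

\begin{lemma}\label{growth}
Let $h\in SBV_{loc}(\RR^n)$ satisfy $h\ge s_0>0$, and let
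\[
e=\int_{\RR^n}(|\nabla h|-1)_+\,dx+|D^sh|(\RR^n).
\]
Assume that $|\{h=s_0\}\cap B_{s_0}(z)|\ge\omega_nR^n+e$ for some $z\in\RR^n$ and $R>0$. Then
\[
|\{h<s\}\cap B_s(z)|\ge\omega_n(R+s-s_0)^n\qquad\text{for every }s>s_0 .
\]
\end{lemma}

\begin{proof}
Let $w=\max\{h,|x-z|\}$ and $\mu(s)=|\{w<s\}|=|\{h<s\}\cap B_s(z)|$. By the chain rule, $w_s=\min\{w,s\}$ satisfies
\[
|\nabla w_s|\le1_{\{s_0<w<s\}}+(|\nabla h|-1)_+\ \text{ a.e.},\qquad|D^sw_s|\le|D^sh| .
\]
The isoperimetric inequality and the coarea formula give
\[
\int_{s_0}^sn\omega_n^{\frac1n}\mu(\sigma)^{1-\frac1n}\,d\sigma\le|Dw_s|(\RR^n)\le\mu(s)-|\{w=s_0\}|+e\le\mu(s)-\omega_nR^n .
\]
Let $M(s)$ be the left-hand side plus $\omega_nR^n$. Then $0<M\le\mu$, so $M'\ge n\omega_n^{1/n}M^{1-1/n}$ a.e. This means that $(M/\omega_n)^{1/n}$ has derivative at least $1$. Its value at $s_0$ is $R$, and the claim follows.
\end{proof}

\section{The ball minimizes the energy}\label{sec4}

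\begin{proposition}\label{key}
Let $u\in\cU(\Om)$ be regular, let $0\le S\le T$ and $0<\varrho(T)\le R\le1$. Let $\psi$ and $r_*$ be given by Lemma \ref{choice} for the function $f=(u^*-S)1_{B_{\varrho(T)}}$ on $B_R$, and set
\[
g(t)=\begin{cases}b\,(t-S)_+&\text{if }t\le T,\\(t-S)\,\psi(\varrho(t))&\text{if }t>T.\end{cases}
\]
Then
\begin{equation}\label{keyineq}
Q(u)\ge\Lambda(r_*)\|u-S\|_{L^q(E_T)}^p-(p-1)b^p(T-S)^p|\Om\setminus E_T|+\cR(u;g).
\end{equation}
\end{proposition}

\begin{proof}
We have $0\le g(t)\le bt$. Let $t>S$ and $t'=\max\{t,T\}$, so that $\{f>t-S\}=B_{\varrho(t')}$. Using $\psi\le b$, $I(t)\ge I(t')$ and then \eqref{riccati}, we get
\begin{align*}
g(t)^{p-1}I(t)&\ge(t-S)^{p-1}\psi(\varrho(t'))^{p-1}I(t')\\
&=(t-S)^{p-1}\int_{\{f>t-S\}}\big(V+(p-1)\psi^p\big)\,dx .
\end{align*}
Integration in $t$ gives
\[
p\int_0^\infty g^{p-1}I\,dt\ge\int_{B_R}\big(V+(p-1)\psi^p\big)f^p\,dx .
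\]
On the other hand, by \eqref{equi},
\[
\int_{\RR^n}g(u)^p\,dx\le\int_{B_R}\psi^pf^p\,dx+b^p(T-S)^p|\Om\setminus E_T| .
\]
The terms containing $\psi$ cancel in $\cJ(u;g)$, and we are left with
\[
\cJ(u;g)\ge\int_{B_R}Vf^p\,dx-(p-1)b^p(T-S)^p|\Om\setminus E_T| .
\]
Since $\|f\|_{L^q(B_R)}=\|u-S\|_{L^q(E_T)}$, Lemmas \ref{decomp} and \ref{choice} give \eqref{keyineq}.
\end{proof}

With $S=T=0$ and $R=1$, inequality \eqref{keyineq} becomes
\begin{equation}\label{main}
Q(u)\ge\Lambda(r_*)\|u\|_q^p+\cR(u;g),\qquad g(t)=t\,\psi(\varrho(t)).
\end{equation}
As $\Lambda(r_*)\ge\Lambda$, Lemma \ref{approx} shows that $Q(u)\ge\Lambda\|u\|_q^p$ on all of $\cU(\Om)$. Taking $\Om=B_1$ we conclude that
\[
\lambda(B_1)=\Lambda .
\]
The other choices of $S$ and $T$ give the nondegeneracy of almost minimizers.

\begin{lemma}\label{nondeg}
Let $K=2/\kappa$. Let $u\in\cU(\Om)$ be regular, with $\|u\|_q=1$ and $Q(u)\le(1+\delta)\Lambda$ for some $\delta>0$. If $T\ge0$ and $0<\varrho(T)\le1-K\delta/\theta$, then
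\[
T^p\ge c\,\theta\quad\text{if }b\le1,\qquad\qquad T\ge c\Big(\frac1b+1-\varrho(T)\Big)\quad\text{if }b\ge1 .
\]
Moreover, every number in $(0,1-K\delta/\theta]$ equals $\varrho(T)$ for some $T>0$.
\end{lemma}

\begin{proof}
Let $d=1-\varrho(T)\in(0,1)$. Then $\delta\le\kappa\theta d/2$ and $|\Om\setminus E_T|\le n\omega_nd$. We apply \eqref{keyineq} with $R=\varrho(T)$ and divide by $\Lambda(r_*)$, which is at least $(1+\kappa\theta d)\Lambda$ by Lemma \ref{Lambda}. Since $\frac{1+\delta}{1+\kappa\theta d}\le1-\frac{\kappa\theta d}4$, we obtain
\begin{equation}\label{trunc}
\|u-S\|_{L^q(E_T)}^p\le1-\frac{\kappa\theta d}4+C\,\frac{b^p(T-S)^p}{\Lambda}\,d,\qquad0\le S\le T .
\end{equation}
For $S=T$, the left-hand side is at least $(1-\omega_n^{1/q}T)_+^p\ge1-CT$. Hence
\begin{equation}\label{lin}
T\ge c\,\theta d .
\end{equation}
For $S=0$, it is at least $(1-n\omega_nT^qd)_+^{p/q}\ge1-CT^qd$. Hence
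\begin{equation}\label{height}
\theta\le C\Big(T^q+\frac{b^pT^p}\Lambda\Big).
\end{equation}

If $b\ge1$, then $\theta=1$ and $\Lambda\ge c$. So \eqref{height} gives $T\ge c/b$, and we combine this with \eqref{lin}.

If $b\le1$, then $b^p/\Lambda\le Cb\le C\theta$. So \eqref{height} gives $T^p\ge c$ or $T^p\ge c\,\theta^{p/q}$. Either $\theta=1$, or $\theta<1$ and $q=\bar q>p$. In both cases $\theta^{p/q}\ge\theta$, and thus $T^p\ge c\,\theta$.

These bounds exclude $T=0$, so $\varrho(0)>1-K\delta/\theta$. The last assertion follows from the continuity of $\varrho$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

Both theorems are contained in the following statement, applied to $|u|$ extended by zero. Recall that $|\Om|=\omega_n$ is only a normalization.

\begin{theorem}\label{thmSBV}
Let $\Om$ be measurable, $u\in\cU(\Om)$ and $m=\essinf_\Om u$. Then
\begin{align}
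Q(u)&\ge\lambda(B)\|u\|_q^p+\beta m^p\big(\Per(\Om)-\Per(B)\big),\label{sbv1}\\
Q(u)&\ge\lambda(B)\big(1+c\,\theta\,\As(\Om)^2\big)\|u\|_q^p,\label{sbv2}
\end{align}
where the last term in \eqref{sbv1} is understood to be $0$ if $m=0$.
\end{theorem}

By Lemma \ref{approx} and homogeneity we may assume that $u$ is regular and $\|u\|_q=1$. In both proofs, $\psi$, $r_*$ and $g$ are those of \eqref{main}.

\begin{proof}[Proof of \eqref{sbv1}]
For $0<t<m$ we have $E_t=\Om$ up to a negligible set, so $P(t)=\Per(\Om)$ and $I(t)=\Per(B)$. By \eqref{coarea}, $P_J=P$ a.e.\ on $(0,m)$. On this interval, therefore,
\[
g^{p-1}(P-I)+(\beta t^{p-1}-g^{p-1})P_J\ge\beta t^{p-1}(P-I).
\]
It follows that $\cR(u;g)\ge\beta m^p(\Per(\Om)-\Per(B))$, and \eqref{main} gives the result.
\end{proof}

\begin{proof}[Proof of \eqref{sbv2}]
Write $\As=\As(\Om)$. We know that $Q(u)\ge\Lambda=\lambda(B)$. It is enough to show that every $\delta>0$ with $Q(u)\le(1+\delta)\Lambda$ satisfies
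\begin{equation}\label{claim}
\theta\As^2\le C\delta .
\end{equation}
Since $\As\le2$, we may assume that $\As>0$ and that $\delta/\theta$ is smaller than any given constant depending on $n,p,q$.

\medskip
\noindent{\bf Step 1. Bounds on the slope.}
From \eqref{main} and \eqref{mono} we get $\kappa\theta(1-r_*)\le\delta$, so that $r_*\ge\frac12$, and also
\begin{equation}\label{rem}
\cR(u;g)\le\delta\Lambda .
\end{equation}
We have $\psi(1)\le b=\psi(r_*)$. Using \eqref{twosided} with $r=r_*$ and $s=1$, we find $1/b\le1/\psi(1)\le2^k/b$. A second application of \eqref{twosided} gives
\begin{equation}\label{psi}
r^k\Big(\frac1b+1-r\Big)\le\frac1{\psi(r)}\le4^k\Big(\frac1b+1-r\Big),\qquad\frac12\le r\le1 .
\end{equation}
The function $\big((2-r)r^{-k}-1\big)/(1-r)$ is bounded on $[\frac12,1)$. So we can fix $b_0=b_0(n,p)\ge1$ such that
\begin{equation}\label{b0}
r^k\big(1+b_0(1-r)\big)\ge2-r,\qquad\frac12\le r\le1 .
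\end{equation}

\medskip
\noindent{\bf Step 2. The case $b\le b_0$.}
Let $R=1-\frac{\As}{8n}\ge\frac12$. If $R>1-K\delta/\theta$, then $\theta\As\le8nK\delta$ and \eqref{claim} holds. Otherwise, Lemma \ref{nondeg} provides $T$ with $\varrho(T)=R$ and $T^p\ge c\theta$. (For $1\le b\le b_0$ we use $T\ge c/b_0$.)

Let $0<t<T$. The sets $\Om\setminus E_t$ and $B_1\setminus B_{\varrho(t)}$ have measure at most $n\omega_n(1-R)=\omega_n\As/8$. Hence, for every $z$,
\[
\omega_n\As\le|\Om\triangle B_1(z)|\le|E_t\triangle B_{\varrho(t)}(z)|+\frac{\omega_n\As}4 .
\]
Thus $\As(E_t)\ge\frac34\As$, and \eqref{qiso} gives $P(t)-I(t)\ge c\As^2$. Moreover $g(t)\ge c\,bt$, by \eqref{psi} and $b\le b_0$. From \eqref{rem} we deduce
\[
C\beta\delta\ge\delta\Lambda\ge p\int_0^Tg^{p-1}(P-I)\,dt\ge c\beta T^p\As^2\ge c\beta\theta\As^2,
\]
which is \eqref{claim}.

\medskip
\noindent{\bf Step 3. The case $b>b_0$: estimates of the remainders.}
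Now $\theta=1$ and $\Lambda\le C$. Let $\eps=\sqrt\delta$. We may assume $K\delta\le\eps\le\frac14$. By Lemma \ref{nondeg} there are $0<t_1<t_2$ with $\varrho(t_1)=1-\eps$ and $\varrho(t_2)=\frac12$.

Let $t\in[t_1,t_2]$. Lemma \ref{nondeg} and the upper bound in \eqref{psi} give
\begin{equation}\label{glow}
g(t)=t\,\psi(\varrho(t))\ge c .
\end{equation}
The lower bound in \eqref{psi} and \eqref{b0} give $bt/g(t)\ge2-\varrho(t)\ge1+\eps$, and so
\begin{equation}\label{gap}
\beta t^{p-1}-g(t)^{p-1}\ge c\,\eps\,g(t)^{p-1}.
\end{equation}
Next, $Y(a,\gamma)=\gamma^pY(a/\gamma,1)$. Also $Y(a,1)\ge c\min\{|a-1|^2,|a-1|\}$, by Taylor's formula for $a\le2$ and by convexity for $a\ge2$. Hence
\[
|a-1|\le\eps+\frac C\eps\,Y(a,1)\qquad\text{for all }a\ge0 .
\]
By \eqref{rem}, each of the three terms of $\cR(u;g)$ is at most $C\eps^2$. Together with \eqref{glow} and \eqref{gap}, this yields
\begin{gather}
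\int_{\{t_1<u<t_2\}}\Big|\frac{|\nabla u|}{g(u)}-1\Big|\,dx\le C\eps,\label{e1}\\
\int_{t_1}^{t_2}\frac{P-I}g\,dt\le C\eps^2,\qquad\qquad\int_{t_1}^{t_2}\frac{P_J}g\,dt\le C\eps .\label{e2}
\end{gather}

\medskip
\noindent{\bf Step 4. One level set is close to a ball.}
For $t\in[t_1,t_2]$ let $L(t)=\int_{t_1}^td\sigma/g(\sigma)$. On this interval $I\ge c$. Using \eqref{equi}, \eqref{e1}, \eqref{coarea} and \eqref{e2} in this order, we obtain
\begin{equation}\label{length}
\begin{aligned}
\varrho(t_1)-\varrho(t)&=\int_{\{t_1<u<t\}}\frac{dx}{I(u)}\le\int_{\{t_1<u<t\}}\frac{|\nabla u|}{g(u)I(u)}\,dx+C\eps\\
&\le\int_{t_1}^t\frac P{gI}\,d\sigma+C\eps\le L(t)+C\eps .
\end{aligned}
\end{equation}
In particular $L(t_2)\ge\frac14$ for small $\eps$. By the first estimate in \eqref{e2}, there is then a level $\tau\in(t_1,t_2)$ with $P(\tau)-I(\tau)\le C\eps^2$. Let $s_0=\varrho(\tau)\in[\frac12,1)$. By \eqref{qiso} there is $z\in\RR^n$ such that
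\begin{equation}\label{seed}
|E_\tau\cap B_{s_0}(z)|\ge\omega_ns_0^n-C\eps .
\end{equation}

\medskip
\noindent{\bf Step 5. Conclusion.}
Let $s_1=s_0+L(\tau)>s_0$. By \eqref{length}, $s_1\ge1-C\eps$. Define $h=G(u)$, where
\[
G(t)=\begin{cases}s_1&\text{if }t\le t_1,\\s_1-L(t)&\text{if }t_1<t<\tau,\\s_0&\text{if }t\ge\tau.\end{cases}
\]
The function $G$ is Lipschitz by \eqref{glow}. We have $h\ge s_0$, $h=s_0$ on $E_\tau$, and $h=s_1$ a.e.\ outside $\Om$. By \eqref{chain}, \eqref{e1} and \eqref{e2},
\[
\int_{\RR^n}(|\nabla h|-1)_+\,dx+|D^sh|(\RR^n)
=\int_{\{t_1<u<\tau\}}\Big(\frac{|\nabla u|}{g(u)}-1\Big)_+dx+\int_{t_1}^\tau\frac{P_J}g\,dt\le C\eps .
\]
In view of \eqref{seed}, Lemma \ref{growth} applies with $R=s_0-C\eps>0$. Take $s=\min\{s_1,1\}$. Then $\{h<s\}\subset\Om$ up to a negligible set, and
\[
|\Om\cap B_1(z)|\ge|\{h<s\}\cap B_s(z)|\ge\omega_n(s-C\eps)^n\ge\omega_n(1-C\eps).
\]
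Therefore $\As\le C\eps=C\sqrt\delta$, which proves \eqref{claim}.
\end{proof}

Every constant above comes from $\gamma_n$ and from elementary inequalities. None is obtained by compactness, so $c$ is computable.

\begin{remark}\label{limits}
The jump term in $Q$ is not larger than $\beta\int_{J_u}(\overline u^p+\underline u^p)\,d\Hn$. Hence \eqref{sbv2} also applies to the relaxed eigenvalues of arbitrary open sets of finite measure considered in \cite{BG,BFNT,NTV}.

If $\Om$ is open and $0\le u\in W_0^{1,p}(\Om)$, then $Q(u)=\int|\nabla u|^p\,dx$ for every $\beta$. As $\beta\to\infty$, $\lambda(B)$ tends to its Dirichlet counterpart $\lambda^D(B)$. So \eqref{sbv2} gives $\lambda^D(\Om)\ge\lambda^D(B)(1+c\As(\Om)^2)$, with the same constant $c$.

At the other end, take $q<\bar q$ and $u=1_\Om$, divide \eqref{sbv2} by $\beta$ and let $\beta\to0$. By \eqref{smallb} we get back \eqref{qiso}, with $c$ in place of $\gamma_n$.
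\end{remark}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) For $0<\eta\le1$ let $M_\eta=\operatorname{diag}(e^\eta,e^{-\eta},1,\dots,1)$ and $\Om_\eta=M_\eta B_1$. Let $v$ be a radial minimizer for $\lambda(B_1)=\Lambda$. Passing from $v$ to $v\circ M_\eta^{-1}$ preserves the $L^q$ norm. It multiplies the bulk and surface terms by the averages over the unit sphere of $|M_\eta^{-1}\xi|^p$ and $|M_\eta^{-1}\xi|$, respectively. These averages are smooth even functions of $\eta$, equal to $1$ at $\eta=0$. Hence $\lambda(\Om_\eta)\le(1+C\eta^2)\Lambda$. Since $\Om_\eta$ is convex and centrally symmetric, the Brunn--Minkowski inequality shows that $|\Om_\eta\cap B_1(z)|$ is largest at $z=0$. It follows that $c\eta\le\As(\Om_\eta)\le C\eta$.

(b), (c) If one connected component of $\Om$ is a ball of radius $r$, its characteristic function gives
\[
\lambda(\Om)\le\beta n\,\omega_n^{1-\frac pq}\,r^{\,n-1-\frac{np}q}.
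\]
For $q=\bar q$ the right-hand side is $\beta n\omega_n^{1/n}$, and (b) follows from \eqref{smallb}. For $q>\bar q$ it tends to $0$ with $r$, and (c) follows by taking a union of two balls of total volume $\omega_n$.
\end{proof}

\end{document}
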